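\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[theorem]{Remark}

\begin{document}

\title{On the depth of subgroups of exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite almost simple group whose socle is an exceptional group of Lie type. We prove that every core-free subgroup of $G$ has depth at most $9$, and that this bound is best possible in every characteristic. This improves the bound $11$ due to Burness, and it answers his question on the existence of subgroups of depth at least $8$. It follows that a point stabilizer in a non-standard almost simple primitive group has depth at most $9$, with the single exception of ${\rm M}_{23}<{\rm M}_{24}$, and that depth $9$ occurs infinitely often.
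\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $H$ be a subgroup of a finite group $G$. For $n \geqs 0$, write $T_n$ for the $n$-th tensor power of $\mathbb{C}G$ over $\mathbb{C}H$, so that $T_0 = \mathbb{C}H$. The inclusion $\mathbb{C}H \subseteq \mathbb{C}G$ is said to have depth $2n+1$ if $T_{n+1}$ is a summand of a direct sum of copies of $T_n$ as a $(\mathbb{C}H,\mathbb{C}H)$-bimodule. For $n \geqs 1$, it has depth $2n$ if this is true for $(\mathbb{C}G,\mathbb{C}H)$-bimodules. The least such integer is the \emph{depth} $d_G(H)$ of $H$ in $G$, an invariant studied by Boltje, Danz and K\"ulshammer \cite{BDK} and by Burciu, Kadison and K\"ulshammer \cite{BKK}.

Suppose $H$ is core-free, and let $b(G,H)$ be the \emph{base size} of $G$ on $G/H$, that is, the least number of points whose pointwise stabilizer is trivial. By \cite[Theorem 6.9]{BKK},
\begin{equation}\label{e:base}
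d_G(H) \leqs 2b(G,H)-1.
\end{equation}
Burness \cite{B25} used this inequality to study depth in almost simple groups. His first main theorem concerns the \emph{non-standard} almost simple primitive groups. These are, in essence, all of them apart from alternating and symmetric groups on subsets or partitions and classical groups on subspaces (see \cite{B18} for the definition). If $H$ is a point stabilizer in such a group $G$, then \cite[Theorem 1]{B25} states that $d_G(H)$ is at most $9$, $11$, $7$ or $11$, according as the socle is alternating, sporadic, classical or exceptional.

The first three bounds are attained. The fourth is obtained from \eqref{e:base} and the bound $b(G,H) \leqs 6$ of Burness, Liebeck and Shalev \cite{BLS}. It cannot be improved by means of \eqref{e:base}, because there are infinite families with $b(G,H)=6$. On the other side, the largest depth found in \cite{B25} for an exceptional group is $7$, and \cite[Remark 2(d)]{B25} asks whether a depth of $8$ or more can occur. We know of no later progress on either side of this gap, and our purpose is to close it.

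\begin{theorem}\label{t:upper}
Let $G$ be an almost simple group whose socle is an exceptional group of Lie type. Then $d_G(H) \leqs 9$ for every core-free subgroup $H$ of $G$.
\end{theorem}

Our second result shows that this is best possible. We write $P_i$ for the maximal parabolic subgroup attached to node $i$ in the Bourbaki labelling, and $\Inndiag(G_0)$ for the group of inner-diagonal automorphisms of $G_0$.

\begin{theorem}\label{t:lower}
Let $G$ be an almost simple group with socle $G_0 = E_6(q)$ and let $H$ be a maximal subgroup of $G$ of type $P_1$ or $P_6$. Assume that $G$ properly contains $\Inndiag(G_0)$, and that $q$ is not of the form $2^r$ with $r$ prime. Then $d_G(H)=9$.
\end{theorem}

\begin{remk}\label{r:main}
We make three comments on these theorems.
\begin{itemize}
\item[(a)] Theorem \ref{t:lower} gives infinitely many examples in each characteristic. The smallest is $G = E_6(9).2$, the extension by a field automorphism. Some hypothesis on $G$ is needed, since $P_1$ has depth $7$ in $E_6(2)$ by \cite[Remark 2(d)]{B25}.

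\item[(b)] Conjecture 20 of \cite{B25} predicts that $d_G(H) \leqs 9$ whenever $H$ is solvable and $G$ has trivial solvable radical. Theorem \ref{t:upper} confirms this for all almost simple groups with exceptional socle.

\item[(c)] We do not classify the pairs with $d_G(H)=9$. In particular, our examples rely on field automorphisms, and we do not know whether a \emph{simple} exceptional group can have a subgroup of depth greater than $7$.
\end{itemize}
\end{remk}

Together with the results of \cite{B25}, we obtain an optimal bound for all non-standard groups.

\begin{corol}\label{c:ns}
Let $G$ be a non-standard almost simple primitive group with point stabilizer $H$. Then either $d_G(H) \leqs 9$, or $(G,H) = ({\rm M}_{24},{\rm M}_{23})$ and $d_G(H)=11$. Infinitely many of these groups have $d_G(H)=9$.
\end{corol}

Let us outline the proofs, which involve no new machine computation. Burness \cite{B18} showed that the primitive exceptional groups with $b(G,H)=6$ are those with $(G_0,H) = (E_6(q),P_1)$, $(E_6(q),P_6)$ or $(E_7(q),P_7)$. In these actions the stabilizer of five points is never trivial. We show, however, that it can be made equal to a subgroup $\SL_3(q)$ with a nonzero fixed vector in \emph{every} complex representation of $H$. For the purpose of bounding depth, this serves as well as a base of size five. The argument refines the one behind \eqref{e:base}, and our choice of subgroup is consistent with the $8$-dimensional generic stabilizer of five points of $E_7/P_7$ found by Burness, Guralnick and Saxl \cite[Remark 5.6]{BGS}.

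For Theorem \ref{t:lower} we construct a linear character which is nontrivial on the stabilizer of every quadruple of points. The model is the sign character for $S_{n-1}<S_n$; see del Valle \cite{dV} for a related use of linear characters. In characteristic zero, Popov \cite{Pop} proved that $E_6$ has a dense orbit on $(E_6/P_1)^4$, which suggests that most quadruples should be fixed by a field automorphism. But some degenerate quadruples, such as four points on a line, have moduli. The key step is Proposition \ref{p:four}, which shows that every quadruple is either conjugate to one defined over the prime field, or is rescaled by a one-dimensional torus.

\section{Preliminaries}\label{s:prel}

\subsection{Depth}\label{ss:depth}

Let $H$ be a nontrivial core-free subgroup of $G$, set $\Omega = G/H$ and let $\pi$ be the permutation character of $G$ on $\Omega$. Let $M$ be the matrix with entries $\la \alpha^G,\chi\ra$, where $\alpha \in \Irr(H)$ and $\chi \in \Irr(G)$. Write $M^{(k)}$ for the alternating product $MM^TMM^T\cdots$ with $k$ factors. By \cite[Proposition 2.3(ii)]{B25}, which rests on \cite{BKK}, the depth $d_G(H)$ is the least $d$ such that all entries of $M^{(d-1)}$ are positive. Since $M$ has no zero row or column, positivity passes from $M^{(k)}$ to $M^{(k+1)}$. Restricting a character to $H$ and inducing back to $G$ multiplies it by $\pi$. Hence
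\begin{align}
d_G(H) \leqs 9 &\iff \la \alpha^G\pi^3,\beta^G\ra>0 \mbox{ for all } \alpha,\beta \in \Irr(H), \label{e:nine}\\
d_G(H) \leqs 8 &\iff \la \alpha^G\pi^3,\chi\ra>0 \mbox{ for all } \alpha \in \Irr(H),\ \chi \in \Irr(G). \label{e:eight}
\end{align}

We say that a subgroup $K$ of a finite group $X$ is \emph{thin} in $X$ if $K$ fixes a nonzero vector in every nonzero $\mathbb{C}X$-module. This property passes to overgroups of $X$ and to homomorphic images of the pair $(X,K)$.

\begin{lem}\label{l:depth}
Let $H$ be a nontrivial core-free subgroup of $G$.
\begin{itemize}
\item[(i)] If there are points $\omega_0, \ldots, \omega_4 \in \Omega$ whose pointwise stabilizer $K$ is thin in both $G_{\omega_0}$ and $G_{\omega_4}$, then $d_G(H) \leqs 9$.
\item[(ii)] If $H \leqs H_1 < G_1 \leqs G$, where $H_1$ is core-free in $G_1$ and $d_{G_1}(H_1) \leqs 9$, then $d_G(H) \leqs 9$.
\item[(iii)] If a subgroup $H_0 \leqs H$ has a linear character $\alpha$ which is nontrivial on the stabilizer in $H_0$ of every element of $\Omega^3$, then $d_G(H) \geqs 9$.
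\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\alpha,\beta \in \Irr(H)$, and transport them by conjugation to characters $\alpha_0$ of $G_{\omega_0}$ and $\beta_4$ of $G_{\omega_4}$. Note that $\pi$ is induced from the trivial character of each $G_{\omega_i}$. Mackey's formula for a product of induced characters, applied four times, shows that $\alpha^G\pi^3\overline{\beta^G}$ has $(\alpha_0|_K \cdot \overline{\beta_4}|_K)^G$ as a summand. Both restrictions to $K$ contain $1_K$, so this summand contains $1_G$. Now apply \eqref{e:nine}.

(ii) Let $\pi_1$ be the permutation character of $G_1$ on $G_1/H_1$. It is a summand of $\pi|_{G_1}$, and $\alpha^{G_1}$ is a summand of $(\alpha^G)|_{G_1}$ for $\alpha \in \Irr(H)$. So for $\alpha,\beta \in \Irr(H)$, Frobenius reciprocity gives
\[
\la \alpha^G\pi^3,\beta^G\ra \geqs \la \alpha^{G_1}\pi_1^3,\beta^{G_1}\ra.
\]
The right side is positive by \eqref{e:nine} for $H_1<G_1$, since $\alpha^{G_1}$ and $\beta^{G_1}$ are induced from nonzero characters of $H_1$.

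(iii) Decomposing $\Omega^3$ into $H_0$-orbits, we see that $\la \alpha, \pi^3|_{H_0}\ra = 0$. If $\beta$ is an irreducible constituent of $\alpha^H$, it follows that $\la \beta^G\pi^3,1_G\ra = \la \beta,\pi^3|_H\ra = 0$. Now apply \eqref{e:eight}.
\end{proof}

\subsection{Fixed vectors}\label{ss:fixed}

Let $A$ be an abelian subgroup of a finite group $X$, let $K \leqs N_X(A)$ and let $U$ be a $\mathbb{C}X$-module. For $\psi \in \Irr(A)$, write $U_\psi$ for the corresponding eigenspace and $K_\psi$ for the stabilizer of $\psi$ in $K$. We use the following standard observation from Clifford theory:
\begin{equation}\label{e:cliff}
\mbox{if $K_\psi$ fixes a nonzero vector $u \in U_\psi$, then $K$ fixes a nonzero vector of $U$.}
\end{equation}
Indeed, $\sum_{k \in K/K_\psi} ku$ is fixed by $K$, and it is nonzero because its terms lie in distinct eigenspaces.

By a \emph{subsystem subgroup} we mean the subgroup generated by the root subgroups belonging to a subsystem of the root system.

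\begin{prop}\label{p:thin}
For every prime power $q$, the following hold.
\begin{itemize}
\item[(i)] A subsystem subgroup $K = \SL_2(q)$ of type $A_1$ is thin in $X = \SL_4(q)$.
\item[(ii)] A subsystem subgroup $K = \SL_3(q)$ of type $A_2$ is thin in $X = \Spin_{10}^+(q)$.
\end{itemize}
\end{prop}

\begin{proof}
In each part, all such subgroups $K$ are conjugate. Let $U$ be a nonzero $\mathbb{C}X$-module. We will take $A$ to be the unipotent radical of a maximal parabolic subgroup. The conjugates of $A$ generate $X$, so we may assume that $A$ acts nontrivially on $U$.

(i) Choose $A$ of order $q^3$, normalized by a subgroup $R = \SL_3(q)$ containing $K$, so that $\Irr(A)$ is the natural $R$-module. Take a basis $u_1,u_2,u_3$ such that $K$ preserves $\la u_1,u_2\ra$ and fixes $u_3$. As $R$ is transitive on nonzero vectors, $U_\psi \neq 0$ for $\psi = u_1$. Now $U_\psi$ is a module for $R_\psi = E{:}\SL_2(q)$, where $E \cong \F_q^2$, and $K_\psi$ is a subgroup of order $q$ in $E$. Since $\SL_2(q)$ is transitive on the nontrivial characters of $E$, either the trivial character of $E$ occurs in $U_\psi$, or all the nontrivial characters do. In both cases $K_\psi$ has a nonzero fixed vector in $U_\psi$, and \eqref{e:cliff} applies.

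(ii) Choose $A$ of order $q^8$, normalized by a subgroup $R = \Spin_8^+(q)$ containing $K$. Then $\Irr(A)$ is the natural orthogonal module for $R$. It has a basis of hyperbolic pairs $u_i,u_i'$ $(1 \leqs i \leqs 4)$ such that $K$ acts naturally on $\la u_1,u_2,u_3\ra$, acts dually on $\la u_1',u_2',u_3'\ra$, and fixes $u_4$ and $u_4'$. The group $R$ is transitive on the nonzero vectors of any given norm, so $U_\psi \ne 0$ for some
\[
\psi = u_1+u_1'+u_4+cu_4' \qquad (c \in \F_q).
\]
Here $K_\psi$ is the group $\SL_2(q)$ acting on $\la u_2,u_3\ra$ and $\la u_2',u_3'\ra$. The subspace $Z = \la \psi,u_4'\ra$ is a hyperbolic plane, and $Z^\perp$ contains $u_2,u_3,u_2',u_3'$. Therefore $R_\psi$ contains $\Spin(Z^\perp) \cong \SL_4(q)$, and $K_\psi$ is a subsystem subgroup of type $A_1$ in this group. By (i), $K_\psi$ fixes a nonzero vector in $U_\psi$, and we conclude by \eqref{e:cliff}.
\end{proof}

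\subsection{The $27$-dimensional module}\label{ss:27}

Let $F = \F_q$, of characteristic $p$. We collect some standard facts about $E_6(q)$, valid for all $q$. See \cite{Asch,BSW} for the geometry, \cite[Section 5]{Cha} for the model we use, and \cite{Car} for the Bruhat decomposition and automorphisms.

Let $V$ be the space of triples of $3 \times 3$ matrices over $F$, with the cubic form
\[
N(A,B,C) = \det A+\det B+\det C - \tr(ABC),
\]
regarded as a polynomial. The isometry group $\widetilde{G}$ of $N$ is the universal Chevalley group of type $E_6$ over $F$. Let $\Delta$ be the group of linear maps preserving $N$ up to a scalar. For $\sigma \in \Aut(F)$, let $\phi_\sigma$ be the map applying $\sigma$ to all coordinates, and let $\Gamma$ be generated by $\Delta$ and the $\phi_\sigma$. Each $g \in \Gamma$ is semilinear with respect to some $\sigma(g) \in \Aut(F)$, and it has a \emph{multiplier} $m(g) \in F^\times$ with
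\[
N(gv) = m(g)N(v)^{\sigma(g)}.
\]
We have $\Delta/F^\times = \Inndiag(E_6(q))$, and $\Gamma/F^\times$ is the index-two subgroup of $\Aut(E_6(q))$ preserving the class of $P_1$.

For $x,y \in V$, let $x^\# \in V^*$ be the derivative of $N$ at $x$, and put $x \times y = (x+y)^\#-x^\#-y^\#$. Then $N(x,y,z) = \la x \times y,z\ra$ is a symmetric trilinear form. A nonzero vector $x$ is \emph{singular} if $x^\#=0$, in which case $x \times x = 0$ and $\la x\ra$ is called a \emph{point}. The group $\widetilde{G}$ is transitive on the set $\Omega$ of points, with stabilizer of type $P_1$ (up to a graph automorphism). Consequently, if $G$ has socle $E_6(q)$ and a maximal subgroup $H$ of type $P_1$ or $P_6$, then we may assume that $G \leqs \Gamma/F^\times$ and that $H$ is the stabilizer of a point.

The $27$ matrix units form a basis $\{e_a : a \in \Lambda\}$ of weight vectors, where $\Lambda$ is the set of weights. We call the $\la e_a\ra$ \emph{coordinate points}. A \emph{triad} is a set of three weights with sum zero, and two weights are \emph{adjacent} if they are distinct and lie in a common triad. We have $N = \sum \pm x_ax_bx_c$, summed over the $45$ triads. So $e_a \times e_b = \pm e_c^*$ if $\{a,b,c\}$ is a triad, and $e_a \times e_b=0$ if $a,b$ are not adjacent.

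\begin{itemize}
\item[(V1)] The weights and triads form the configuration of the $27$ lines and $45$ tritangent planes of a cubic surface. Each weight lies in five triads, two adjacent weights lie in a unique triad, and a weight outside a triad is adjacent to exactly one of its members. Two distinct non-adjacent weights have five common neighbours, and three pairwise non-adjacent distinct weights have three. With roots of norm $2$, the inner product $(a,b)$ is $4/3$, $-2/3$ or $1/3$ according as $a,b$ are equal, adjacent or neither. In the last case $a-b$ is a root.

\item[(V2)] For $a \in \Lambda$ we have $V = \la e_a\ra \oplus S_a \oplus W_a$, where $W_a$ is spanned by the ten $e_b$ with $b$ adjacent to $a$, and $S_a$ by the remaining sixteen. For $s \in S_a$ and $w \in W_a$,
\begin{equation}\label{e:grade}
N(\xi e_a+s+w) = \xi Q_a(w)+\la s^\#,w\ra,
\end{equation}
where $Q_a$ is a nondegenerate quadratic form of plus type. We write $B_a$ for its polar form. The kernel of $v \mapsto e_a \times v$ is $\la e_a\ra \oplus S_a$.

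\item[(V3)] The roots orthogonal to $a$ give a subsystem subgroup $L_a = \Spin_{10}^+(q)$, which fixes $e_a$ and preserves $S_a$, $W_a$ and $Q_a$. By the Bruhat decomposition, any two points can be mapped simultaneously to coordinate points by an element of $\widetilde{G}$. For two points in $S_a$, this can be done by an element of $L_a$.

\item[(V4)] The unipotent radical of the stabilizer of $\la e_a\ra$ induces on $\la e_a\ra \oplus S_a$ all the maps $\xi e_a+s \mapsto (\xi+f(s))e_a+s$ with $f \in S_a^*$. The opposite unipotent radical acts trivially on $W_a$, and transitively on the points with nonzero $e_a$-coordinate.

\item[(V5)] Let $\{a,b,c\}$ be a triad. For $x \in \{a,b,c\}$, let $O_x$ be spanned by the eight $e_d$ with $d$ adjacent to $x$ and outside the triad. Then $V = \la e_a,e_b,e_c\ra \oplus O_a \oplus O_b \oplus O_c$ and $S_a = O_b \oplus O_c$. The roots orthogonal to the triad give a subsystem subgroup $D = \Spin_8^+(q)$, which fixes $e_a,e_b,e_c$ and acts on each $(O_x,Q_x)$ as $\Omega_8^+(q)$.

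Let $\{b,d,d'\}$ be another triad. The roots of $D$ orthogonal to $d$ give a subgroup $D_0 = \SL_4(q)$ fixing $e_d$ and $e_{d'}$. For $x \in \{a,c\}$, the $D_0$-module $O_x = O_x^+ \oplus O_x^-$ is the sum of a natural module and its dual, where $O_x^+$ and $O_x^-$ correspond to the weights adjacent to $d$ and to $d'$, respectively. The form $N(e_{d'},\cdot,\cdot)$ puts $O_a^-$ and $O_c^-$ in duality.

\item[(V6)] For every homomorphism $\tau$ from the root lattice to $F^\times$ and every $a \in \Lambda$, the diagonal map $e_b \mapsto \tau(b-a)e_b$ belongs to $\Delta$.
\end{itemize}

\section{Proof of Theorem \ref{t:upper}}\label{s:upper}

\subsection{A subgroup $\SL_3(q)$}

Identify a matrix $A$ with $(A,0,0) \in V$, and let $V_1$ be the subspace of these vectors. It contains the identity matrix $I$ and the matrix units $e_{ij}$. A nonzero element of $V_1$ is singular if and only if it has rank one. Let $K \cong \SL_3(q)$ be the group of maps
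\[
(A,B,C) \mapsto (A,Bh^{-1},hC) \qquad (h \in \SL_3(q)).
\]
This is the subsystem subgroup of type $A_2$ whose roots are orthogonal to the nine weights of $V_1$. If $a$ is one of these weights, then $K \leqs L_a$, and Proposition \ref{p:thin}(ii) shows that
\begin{equation}\label{e:thin}
\mbox{$K$ is thin in $L_a$.}
\end{equation}
Fix a generator $t$ of $F^\times$, write $A \circ A' = AA'+A'A$, and set
\[
X = e_{11}+e_{23}, \qquad Y = e_{12}+e_{21}+te_{32}.
\]

\begin{lem}\label{l:rigid}
Suppose $g \in \Gamma$ fixes $I$. Put $\sigma = \sigma(g)$ and $\mathcal{F} = \{A \in V_1 : gA=A\}$.
\begin{itemize}
\item[(i)] The additive group $\mathcal{F}$ is closed under squaring and under $\circ$. Moreover, $\sigma$ fixes $\tr(AA')$ for all $A,A' \in \mathcal{F}$.
\item[(ii)] If $X,Y \in \mathcal{F}$, then $g \in K$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $N(I)=1$, we have $m(g)=1$. Define $T(x,y) = \la I^\#,x\ra\la I^\#,y\ra - N(I,x,y)$, so that $T(gx,gy) = T(x,y)^\sigma$. Explicitly,
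\[
T((A,B,C),(A',B',C')) = \tr(AA'+BC'+B'C).
\]
Thus $T$ is nondegenerate, and the assertion about traces follows.

For $A \in V_1$ we have $\la A^\#,y\ra = T(\adj A,y)$, where $\adj A$ is the adjugate matrix. If $A \in \mathcal{F}$, then for all $y \in V$,
\[
T(\adj A,gy) = \la A^\#,gy\ra = \la A^\#,y\ra^\sigma = T(g \adj A,gy),
\]
so $\adj A \in \mathcal{F}$. In the identity $A^2 = \adj A+\tr(A)A-\tr(\adj A)I$, both traces are fixed by $\sigma$. Hence $A^2 \in \mathcal{F}$, and closure under $\circ$ follows by polarization.

(ii) The set $\mathcal{F}$ contains $X^2 = e_{11}$ and $X-X^2 = e_{23}$. As $\tr(e_{23}Y) = t$, we get $\sigma=1$, so $\mathcal{F}$ is a subspace. It contains $Z = e_{11} \circ Y = e_{12}+e_{21}$, hence also $e_{32}$ and
\[
Z \circ e_{23} = e_{13}, \quad Z \circ e_{32} = e_{31}, \quad e_{13} \circ e_{32} = e_{12}, \quad Z^2 = e_{11}+e_{22}.
\]
Together with $I$, these matrices span $V_1$, so $\mathcal{F} = V_1$.

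It follows that $g$ preserves the $T$-orthogonal complement $V' = \{(0,B,C)\}$ of $V_1$. It also preserves each of the nine bilinear forms $N(e_{ji},\cdot,\cdot)$ on $V'$, given by $-(BC'+B'C)_{ij}$. The radical of such a form is defined by the vanishing of row $i$ of $B$ and column $j$ of $C$. By intersecting radicals, we see that $g$ preserves each of the six $3$-spaces supported on a single row of $B$ or a single column of $C$. Say $g$ acts on row $i$ by right multiplication by $h_i$, and on column $j$ by left multiplication by $h_j'$. Invariance of the forms gives $h_ih_j'=1$ for all $i,j$. So $g(0,B,C) = (0,Bh^{-1},hC)$ for a single matrix $h$. Finally $\det h=1$, because $N(0,B,0) = \det B$.
\end{proof}

\subsection{The groups with base size six}

\begin{prop}\label{p:e6}
Let $G$ be almost simple with socle $E_6(q)$ and let $H$ be a maximal subgroup of type $P_1$ or $P_6$. Then $d_G(H) \leqs 9$.
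\end{prop}

\begin{proof}
We may assume that $G \leqs \Gamma/F^\times$ and $G/H = \Omega$. Let $J$ be the all-ones matrix and put $y = e_{33}+te_{32}$. Consider the points
\[
\omega_0 = \la e_{11}\ra, \quad \omega_1 = \la e_{33}\ra, \quad \omega_2 = \la J\ra, \quad \omega_3 = \la y\ra, \quad \omega_4 = \la e_{22}\ra.
\]
All five are fixed by $K$. Conversely, suppose $g \in \Gamma$ fixes them. Multiplying $g$ by a scalar, we may assume that $gJ=J$. Write $ge_{ii} = c_ie_{ii}$ and $gy = cy$. The trilinear form takes the value $1$ on $(e_{11},e_{22},e_{33})$, on $(e_{11},e_{22},y)$, and on $(e_{ii},e_{jj},J)$ for $i \ne j$. Hence
\[
m(g) = c_1c_2c_3 = c_1c_2c = c_1c_2 = c_1c_3 = c_2c_3,
\]
which forces $c_1=c_2=c_3=c=1$. In particular $gI=I$.

By Lemma \ref{l:rigid}(i), the set $\mathcal{F}$ contains
\[
e_{22} \circ y = te_{32}, \quad e_{22} \circ (e_{33} \circ J) = e_{23}+e_{32}, \quad e_{11} \circ (e_{22} \circ J) = e_{12}+e_{21}.
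\]
The product of the first two matrices has trace $t$, so $g$ is linear. Therefore $X,Y \in \mathcal{F}$, and $g \in K$ by Lemma \ref{l:rigid}(ii).

So the pointwise stabilizer of the five points in $G$ is the image of $K$, which lies in the socle. The groups $G_{\omega_0}$ and $G_{\omega_4}$ contain the images of the subgroups $L_a$ for the weights of $e_{11}$ and $e_{22}$, respectively. The result follows from \eqref{e:thin} and Lemma \ref{l:depth}(i).
\end{proof}

\begin{prop}\label{p:e7}
Let $G$ be almost simple with socle $G_0 = E_7(q)$ and let $H$ be a maximal subgroup of type $P_7$. Then $d_G(H) \leqs 9$.
\end{prop}

\begin{proof}
Identify $G/H$ with the class of parabolic subgroups of type $P_7$ in $G_0$, on which $\Aut(G_0)$ acts. Let $\omega_0$ be the standard one, with unipotent radical $R$. Let $\omega_4$ be its standard opposite, which is also of type $P_7$. The stabilizer $L$ of $\omega_0$ and $\omega_4$ in $\Aut(G_0)$ is generated by a Levi subgroup of $\Inndiag(G_0)$ and the field automorphisms.

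The group $R$ is abelian and is the product of $27$ root subgroups. It can be identified with $V$ in such a way that the subsystem subgroup of type $E_6$ in $L$ acts as $\widetilde{G}$, the maximal torus acts by diagonal elements of $\Delta$, and the field automorphisms act as the $\phi_\sigma$ (see \cite{ABS}). The action of $L$ on $R$ is faithful, since $\Inndiag(G_0)$ is of adjoint type and the roots of $R$ span the root lattice. Thus
\[
\widetilde{G} \leqs L \leqs \Gamma, \qquad \widetilde{G} \leqs G_0.
\]

Now $R$ acts regularly on the parabolic subgroups opposite to $\omega_0$. So for $x \in R$, an element of $L$ fixes $x\omega_4$ if and only if it centralizes $x$. Let $\omega_1,\omega_2,\omega_3$ be the images of $\omega_4$ under $I,X,Y \in V = R$. By Lemma \ref{l:rigid}(ii), the pointwise stabilizer of $\omega_0,\ldots,\omega_4$ in $\Aut(G_0)$ is $K$, and hence the same is true in $G$. Both $G_{\omega_0}$ and $G_{\omega_4}$ contain $\widetilde{G}$, in which $K$ is thin by \eqref{e:thin}. Now apply Lemma \ref{l:depth}(i).
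\end{proof}

\subsection{The general case}

Let $G$ be almost simple with exceptional socle $G_0$ and let $H$ be core-free. The trivial subgroup has depth $1$, so assume $H \ne 1$. Put $G_1 = G_0H$ and choose a maximal subgroup $H_1$ of $G_1$ containing $H$. Then $H_1$ does not contain $G_0$, so it is core-free in $G_1$. By Lemma \ref{l:depth}(ii), it is enough to show that $d_{G_1}(H_1) \leqs 9$.

By the main theorem of \cite{BLS} we have $b(G_1,H_1) \leqs 6$. By \cite[Theorem 1]{B18}, equality holds only if $(G_0,H_1)$ is $(E_6(q),P_1)$, $(E_6(q),P_6)$ or $(E_7(q),P_7)$. These cases are covered by Propositions \ref{p:e6} and \ref{p:e7}. In every other case $b(G_1,H_1) \leqs 5$, and \eqref{e:base} gives the required bound. Theorem \ref{t:upper} is proved. \qed

\section{Proof of Theorem \ref{t:lower} and Corollary \ref{c:ns}}\label{s:lower}

\subsection{Quadruples of points}

The main work lies in the following dichotomy.

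\begin{prop}\label{p:four}
Let $v_1,v_2,v_3,v_4 \in V$ be singular vectors, not necessarily distinct.
\begin{itemize}
\item[(i)] Suppose $N(v_i,v_j,v_k)=0$ for all $i,j,k$. Then for each $\lambda \in F^\times$ there exists $g \in \Delta$ with $m(g) = \lambda^2$ and $gv_i = \lambda v_i$ for all $i$.
\item[(ii)] Otherwise, there exists $g \in \Delta$ such that each of the four points $\la gv_i\ra$ is spanned by a vector with coordinates in $\F_p$.
\end{itemize}
\end{prop}

For part (i), we first find an auxiliary point.

\begin{lem}\label{l:apex}
Under the hypothesis of Proposition \ref{p:four}(i), there is a singular vector $z$ outside $U = \la v_1,v_2,v_3,v_4\ra$ such that $z \times v_i=0$ for all $i$.
\end{lem}

\begin{proof}
Renumber the vectors so that
\begin{equation}\label{e:order}
\mbox{either $v_1 \times v_2 \ne 0$, or $v_i \times v_j=0$ for all $i,j$.}
\end{equation}
By (V3), we may assume that $v_1=e_b$ and $v_2=e_c$. By (V1) there is a weight $a$ adjacent to both $b$ and $c$. Let $\{a,b,b'\}$ be the triad containing $a$ and $b$. The $e_a$-coordinate of $v_i$ is $\pm N(v_1,e_{b'},v_i)$, and this is zero. Indeed, in the first case of \eqref{e:order} we have $e_{b'} = v_2$, and in the second $v_1 \times v_i=0$. So we can write
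\[
v_i = w_i+s_i, \qquad w_i \in W_a, \quad s_i \in S_a, \quad s_1=s_2=0.
\]
Orthogonality below refers to $B_a$ on $W_a$.

For $w,z \in W_a$ and $s \in S_a$, formula \eqref{e:grade} shows that $w^\# = Q_a(w)e_a^*$ and $z \times w = B_a(z,w)e_a^*$. It also shows that $z \times s$ vanishes on $\la e_a\ra \oplus W_a$, and that $s^\#$ vanishes on $\la e_a\ra \oplus S_a$. Hence the equation $v_i^\#=0$ implies $s_i^\#=0$ and $w_i \times s_i=0$.

For singular $s \in S_a$, put $A(s) = \{z \in W_a : z \times s=0\}$. If $s = e_d$, then $A(s)$ is spanned by the $e_x$ with $x$ adjacent to $a$ but not to $d$. By (V1), there is one such $x$ in each of the five triads through $a$. So $A(s)$ is a totally singular $5$-space for $Q_a$, and by (V3) this is true for all singular $s \in S_a$. If $s_i \ne 0$, then $w_i \in A(s_i)$, and therefore
\begin{equation}\label{e:ann}
z \times v_i=0 \mbox{ for all $z \in A(s_i)$.}
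\end{equation}
Set $U_0 = U \cap W_a$.

\smallskip
\noindent \emph{Case 1. $s_3$ and $s_4$ are linearly dependent.}
\smallskip

If some $s_j$ is nonzero, then $U = U_0 \oplus \la v_j\ra$ and we put $A = A(s_j)$. Otherwise $U=U_0$, and we let $A$ be any totally singular $5$-space in $W_a$. Since $A = A^\perp$ and $\dim U_0 \leqs 4$,
\[
\dim(A \cap U_0^\perp) = 5-\dim U_0+\dim(A \cap U_0) > \dim(A \cap U_0).
\]
Any $z \in A \cap U_0^\perp$ outside $U_0$ has the required properties, by \eqref{e:ann}.

\smallskip
\noindent \emph{Case 2. $s_3$ and $s_4$ are linearly independent.}
\smallskip

Here $U_0 = \la v_1,v_2\ra$. Put $A = A(s_3) \cap A(s_4)$. By \eqref{e:ann}, it suffices to find a vector $z \in A \cap U_0^\perp$ outside $U_0$. If $v_1 \times v_2 \ne 0$, then $U_0$ is a hyperbolic plane, so any nonzero vector in $A \cap U_0^\perp$ will do. Applying an element of $L_a$, we may assume that $s_3$ and $s_4$ are multiples of $e_d$ and $e_{d'}$, where $d \ne d'$.

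First suppose that $d,d'$ are not adjacent. By (V1), five of the ten neighbours of $a$ are adjacent to $d$, five to $d'$, and three to both. Hence $\dim A=3$ and $A \cap U_0^\perp \ne 0$, which suffices if $v_1 \times v_2 \ne 0$. Otherwise all the $v_i \times v_j$ vanish by \eqref{e:order}, so $U_0 \subseteq A$. As $A$ is totally singular, any $z \in A \setminus U_0$ will do.

Now suppose that $\{d,d',x\}$ is a triad. By (V1), $x$ is adjacent to $a$. If $\{a,x,x'\}$ is the triad containing them, then $x'$ is adjacent to neither $d$ nor $d'$. So $z = e_{x'}$ lies in $A$. There is a nonzero constant $\mu$ such that
\[
N(w,v_3,v_4) = N(w,s_3,s_4) = \mu B_a(w,z) \quad \mbox{for all $w \in W_a$},
\]
since both $N(w,s_3,s_4)$ and $B_a(w,z)$ are nonzero multiples of the $e_x$-coordinate of $w$. In particular $v_3 \times v_4 \ne 0$, so $v_1 \times v_2 \ne 0$ by \eqref{e:order}. Taking $w=v_1$ and $w=v_2$, the hypothesis gives $z \in U_0^\perp$, as required.
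\end{proof}

\begin{proof}[Proof of Proposition \ref{p:four}(i)]
Take $z$ as in Lemma \ref{l:apex}. Conjugating, we may assume that $z = e_a$ for some weight $a$. By (V2) we have $U \subseteq \la e_a\ra \oplus S_a$. As $e_a \notin U$, the space $U$ is the graph of a linear functional on a subspace of $S_a$. So by (V4) we may conjugate again and assume that $U \subseteq S_a$. Let $g$ act as $\lambda^2$ on $\la e_a\ra$, as $\lambda$ on $S_a$ and as $1$ on $W_a$. By \eqref{e:grade}, $g \in \Delta$ and $m(g) = \lambda^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:four}(ii)]
Since $v_i \times v_i=0$, we may renumber so that $N(v_1,v_2,v_3) \ne 0$. By (V3) we may assume that $v_1=e_b$ and $v_2=e_c$, where $\{a,b,c\}$ is a triad. Then $v_3$ has nonzero $e_a$-coordinate, so by (V4) we may also assume that $v_3=e_a$. These three points are fixed by the group $D$ in (V5) and by the diagonal maps in (V6). It remains to use these elements to normalize $v = v_4$.

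We will need two remarks. First, a pair consisting of a vector in the natural $\SL_4(q)$-module and a vector in its dual can always be mapped by $\SL_4(q)$ to a pair of scalar multiples of standard basis vectors.

Second, suppose some roots $\rho_1,\ldots,\rho_k$ have Gram determinant $3$ or $5$, or that $k=4$ and the determinant is $9$. Then they form part of a $\mathbb{Z}$-basis of the root lattice. To see this, note that the square of the index of their span in its primitive closure divides the determinant. The only possible nontrivial index is $3$, when $k=4$, and this would produce a positive definite even unimodular lattice of rank $4$, which does not exist. So in (V6), the values $\tau(\rho_i)$ can be prescribed arbitrarily.

\smallskip
\noindent \emph{Case 1. $v \notin O_a \oplus O_b \oplus O_c$.}
\smallskip

Renaming $a,b,c$ and rescaling $v$, we may write $v = e_a+s+w$, where $w \in W_a$ and $s = y_b+y_c$ with $y_b \in O_b$ and $y_c \in O_c$. Since $v^\#=0$, formula \eqref{e:grade} gives $B_a(w,w') = -\la s^\#,w'\ra$ for all $w' \in W_a$. Thus $w$ has coordinates in $\F_p$ whenever $s$ does, and we need only normalize $s$.

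Let $\{b,d,d'\}$ be a triad as in (V5). The group $D$ is transitive on the nonzero vectors of $O_b$ of each norm, so we may assume that $y_b \in \la e_d,e_{d'}\ra$. Applying $D_0$ and the first remark, we may also assume that $y_c \in \la e_x,e_{x'}\ra$, where $e_x \in O_c^+$ and $e_{x'} \in O_c^-$. So $x$ is adjacent to $d$ but not $d'$, while $x'$ is adjacent to $d'$ but not $d$. By (V1), the roots $d-a$, $x'-a$, $x-a$, $d'-a$ have Gram matrix
\[
\begin{pmatrix} 2&1&0&0\\ 1&2&\epsilon&0\\ 0&\epsilon&2&1\\ 0&0&1&2 \end{pmatrix}, \qquad \epsilon \in \{0,1\},
\]
whose determinant is $9$ or $5$. By the second remark, there is a diagonal element of $\Delta$ which fixes $e_a$ and makes every nonzero coordinate of $s$ equal to $1$.

\smallskip
\noindent \emph{Case 2. $v = y_a+y_b+y_c$, with $y_x \in O_x$ for each $x \in \{a,b,c\}$.}
\smallskip

By (V1), a triad disjoint from $\{a,b,c\}$ has one weight in each of $O_a$, $O_b$ and $O_c$. Separating the components of the equation $v^\#=0$, we obtain
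\[
Q_b(y_b)=0, \qquad y_a \times y_b = y_b \times y_c = y_c \times y_a=0,
\]
and similarly $Q_a(y_a) = Q_c(y_c)=0$. Renaming $a,b,c$, we may assume that $y_b \ne 0$, and then that $y_b=e_d$ after applying an element of $D$. The equations now give $y_a \in O_a^-$ and $y_c \in O_c^-$. These $D_0$-modules are dual to each other, so by the first remark we may assume that $y_a$ and $y_c$ are multiples of basis vectors $e_x$ and $e_{x'}$.

Neither $x$ nor $x'$ is adjacent to $d$. If $y_a$ and $y_c$ are both nonzero, then $x$ and $x'$ are not adjacent, since $y_c \times y_a=0$. In that case the roots $x-d$ and $x'-d$ have inner product $1$, so their Gram determinant is $3$. If $y_a$ or $y_c$ is zero, then at most one root is involved, and any root is part of a $\mathbb{Z}$-basis of the root lattice. In either case, (V6) provides a diagonal element of $\Delta$ which fixes $e_d$ and makes every nonzero coordinate of $v$ equal to $1$.
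\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}

In view of Proposition \ref{p:e6}, we must show that $d_G(H) \geqs 9$. We may assume that
\[
\Delta/F^\times < G \leqs \Gamma/F^\times
\]
and that $H$ is the stabilizer of a point $\omega = \la v\ra$. Then $G$ contains the image of $\phi_\sigma$ for some $\sigma \in \Aut(F)$ of prime order $r$. Since $q \ne 2^r$, the fixed field $F_0$ of $\sigma$ has more than two elements. Composing the norm map $F^\times \to F_0^\times$ with a nontrivial character of $F_0^\times$, we obtain a nontrivial character $\theta$ of $F^\times$ with
\[
\theta(\lambda^\sigma) = \theta(\lambda) \quad \mbox{for all $\lambda \in F^\times$.}
\]
Let $\eta$ be a nontrivial character of $\la \sigma\ra$.

Let $\widehat{H}_0$ be the stabilizer of $\omega$ in $\Delta\la \phi_\sigma\ra$. For $h \in \widehat{H}_0$, write $hv = c(h)v$ and define
\[
\alpha(h) = \theta\bigl(c(h)^3m(h)^{-1}\bigr)\,\eta(\sigma(h)).
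\]
We have $c(hh') = c(h)c(h')^{\sigma(h)}$ and $m(hh') = m(h)m(h')^{\sigma(h)}$. Replacing $v$ by $\lambda v$ multiplies $c(h)$ by $\lambda^{\sigma(h)}/\lambda$. Since $\theta$ is $\sigma$-invariant, it follows that $\alpha$ is a homomorphism which does not depend on the choice of $v$. A scalar $\lambda$ has multiplier $\lambda^3$, so $\alpha$ is trivial on scalars. Thus $\alpha$ is a linear character of the subgroup $H_0 = \widehat{H}_0/F^\times$ of $H$.

Take any three points $\omega_1,\omega_2,\omega_3$. We claim that some $h \in \widehat{H}_0$ fixes each of them and has $\alpha(h) \ne 1$. To see this, apply Proposition \ref{p:four} to vectors spanning $\omega,\omega_1,\omega_2,\omega_3$.

If part (i) applies, choose $\lambda$ with $\theta(\lambda) \ne 1$. There is an element $h \in \Delta$ fixing all four points, with $c(h) = \lambda$ and $m(h) = \lambda^2$. Then $\alpha(h) = \theta(\lambda) \ne 1$.

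If part (ii) applies, take $g \in \Delta$ as given there and set $h = g^{-1}\phi_\sigma g$. Then $h$ fixes a spanning vector of each of the four points, so $\theta(c(h))=1$. Also $m(h) = m(g)^\sigma/m(g)$, which lies in the kernel of $\theta$. Hence $\alpha(h) = \eta(\sigma) \ne 1$.

This proves the claim, and Lemma \ref{l:depth}(iii) gives $d_G(H) \geqs 9$. \qed

\subsection{Proof of Corollary \ref{c:ns}}

If the socle is alternating or classical, then $d_G(H) \leqs 9$ by \cite[Theorem 1]{B25}. For sporadic socles, the depth of every maximal subgroup is determined in \cite[Theorems 8 and 11]{B25}. The tables in \cite[Section 6]{B25} show that the only value above $9$ is $11$, attained by ${\rm M}_{23}<{\rm M}_{24}$. Theorem \ref{t:upper} covers exceptional socles, and Theorem \ref{t:lower} supplies infinitely many examples with $d_G(H)=9$. \qed

\end{document}
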